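# Lagrangian 1-forms of Ruijsenaars–Schneider type with a second component of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-time Lagrangian 1-forms whose first component has the logarithmic kinetic term of the Ruijsenaars–Schneider (RS) and Goldfish (GF) models, with an unspecified pair potential $V$. Kongkoom, Nijhoff and Yoo-Kong derived the elliptic potentials from the multiform variational principle under a quadratic two-body ansatz for the second component. We remove that ansatz and allow a polynomial of any degree in the velocities, with arbitrary meromorphic many-body coefficients. Let $N\ge4$, and let $F=e^{-V(x)-V(-x)}$ be any non-constant meromorphic function. We prove that a non-trivial second component exists if and only if $F=A\wp(x)+B$, or $F=A(\wp(x)-\wp(x+a))$ with $a$ a half-period, degenerations included. For every other $F$, the energy and the exponentiated momentum generate all polynomial integrals. Nothing is assumed about the poles, zeros or growth of $F$.

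**Keywords:** Lagrangian 1-forms, Ruijsenaars–Schneider system, Goldfish system, Elliptic potential, Polynomial integrals, Non-integrability

## 1 Introduction

Lagrangian multiform theory [1] describes a family of commuting flows by one variational principle. For systems of particles the action is the integral of a 1-form along a curve in multi-time, and the components of the form must satisfy generalised Euler–Lagrange (gEL) equations and a closure relation [2, 3]. Kongkoom, Nijhoff and Yoo-Kong [4] used these conditions as equations for the components themselves. From ansätze for two components they recovered the elliptic Calogero–Moser, RS and GF potentials.

A result of this kind leaves open whether the potential is selected by integrability or by the ansatz. The same question arises for the other characterisations of the RS interaction known to us, each of which prescribes the form of the extra structure:

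- Ruijsenaars and Schneider [5] require a particular realisation of the Poincaré algebra.
- Bruschi and Calogero [6], and Braden and Buchstaber [7], prescribe the form of a Lax pair.
- Byatt-Smith and Braden [8] solve the functional equation of [5] among even meromorphic functions whose only real singularities are a double pole at the origin or a periodic array of double poles. For even $N\geq 4$ they find a second elliptic family.

In the present work we classify the RS and GF type Lagrangians without prescribing the second component beyond its polynomial dependence on the velocities. Its degree is arbitrary, and it need not be symmetric, translation invariant or a sum of pair terms. Exactly two families survive: the one obtained in [4], and the family of Byatt-Smith and Braden, which the ansatz of [4] misses. The existence of integrals for these families is essentially contained in [5, 8]. The new statement is that no other meromorphic interaction has an additional polynomial integral of any degree.

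The proof expands an integral in the regime where one particle is much faster than the rest. Obstructions from the branching of solutions go back to Poincaré, Kozlov and Ziglin (see [9]). The use of extreme exponents of an integral follows Kozlov and Treshchev [10], and the Wiman–Valiron method [11] is a standard tool for complex differential equations.

The paper is arranged as follows. Section 2.1 reduces the multiform conditions to the existence of an integral, and Section 2.2 states the classification and proves sufficiency. Section 3.1 introduces the fast particle. Section 3.2 determines the poles of $F$, and Section 3.3 excludes an entire part. Section 4 lists what remains open. Two auxiliary lemmas are proved in the appendices.

## 2 Lagrangian 1-form structure

### 2.1 A brief review of the two-time theory

Let $x_1,\dots,x_N$ depend on $t_1,t_2$, and write $v_i=\partial x_i/\partial t_1$, $y_i=\partial x_i/\partial t_2$ and $x_{ij}=x_i-x_j$. All variables are complex. For a 1-form $L_1(x,v)\,dt_1+L_2(x,v,y)\,dt_2$, the gEL equations consist of the Euler–Lagrange equations in each time, the corner equations and the alien derivative constraints. The last two are
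$$
\frac{\partial L_2}{\partial y_i}=\frac{\partial L_1}{\partial v_i}=:p_i,\qquad \frac{\partial L_2}{\partial v_i}=0 .
$$
The closure relation is $\partial L_1/\partial t_2=\partial L_2/\partial t_1$ on solutions.

**The first component.** As in the RS and GF cases of [4], we take
$$
L_1=\sum_i v_i\ln v_i+\sum_{i\ne j}v_iV(x_{ij}),\qquad F(x)=e^{-V(x)-V(-x)},\qquad g=-\frac{F'}{F}. \tag{2.1}
$$
Throughout, the even function $F$ is assumed meromorphic on $\mathbb C$ and non-constant. Thus $g$ is odd and non-constant. The $t_1$-flow is the derivation
$$
D=\sum_i v_i\,\partial_{x_i}+\sum_{i\ne j}g(x_{ij})\,v_iv_j\,\partial_{v_i}. \tag{2.2}
$$
Since $p_i=1+\ln v_i+\sum_{j\ne i}V(x_{ij})$, the canonical bracket becomes
$$
\{x_i,x_j\}=0,\qquad \{x_i,v_j\}=\delta_{ij}v_j,\qquad \{v_i,v_j\}=g(x_{ij})v_iv_j\quad(i\neq j). \tag{2.3}
$$
We have $D=\{\cdot,H\}$, and there are always two conserved quantities,
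$$
H=\sum_i v_i,\qquad E=e^{\sum_i(p_i-1)}=\frac{v_1\cdots v_N}{\prod_{i<j}F(x_{ij})}.
$$
The function $E$ commutes with every translation invariant function.

**The second component.** The corner equations hold identically exactly when
$$
L_2=\sum_i p_iy_i-I(x,v). \tag{2.4}
$$
The ansätze of [4] have this form, with $I=c\sum_i v_i^2-\sum_{i\ne j}v_iv_jU(x_{ij})$. We allow any $I$ in the ring $\mathcal P_N$ of polynomials in $v$ with coefficients meromorphic on $\mathbb C^N$.

The following is a case of Suris's correspondence [3].

**Proposition 1.** *The gEL equations of (2.1), (2.4) are compatible and the closure relation holds, for generic initial data, if and only if $DI=0$.*

*Proof.* The alien derivative constraints read $y_i=v_i\,\partial I/\partial v_i=\{x_i,I\}$. As $L_2$ is then stationary in $v$, its Euler–Lagrange equations read $\partial p_i/\partial t_2=\{p_i,I\}$. So the two flows are Hamiltonian, with Hamiltonians $H$ and $I$. Using $L_1=\sum p_iv_i-H$, we find $\partial L_1/\partial t_2-\partial L_2/\partial t_1=\{I,H\}$. If this vanishes, the flows commute. ∎

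By an *integral* we mean an $I\in\mathcal P_N$ with $DI=0$. We call $I$ and $L_2$ *trivial* if $I\in\mathbb C[H,E]$. The $t_2$-flow is then a combination of time and space translations. Integrals that are Laurent polynomials in $v$ are also covered, since they can be multiplied by a power of $E$.

The homogeneous components in $v$ of an integral are integrals. So are $\partial I$, where $\partial=\sum_i\partial_{x_i}$, and the reflection $I^*(x,v)=I(-x,v)$.

### 2.2 The admissible potentials

Let $\Lambda\subset\mathbb C$ be a discrete subgroup. Let $\wp_\Lambda$ be the Weierstrass function if $\Lambda$ has rank 2, the function $(\pi/\omega)^2\sin^{-2}(\pi x/\omega)$ if $\Lambda=\omega\mathbb Z$, and $x^{-2}$ if $\Lambda=0$. For a character $\chi:\Lambda\to\{\pm1\}$ put $\wp_{\Lambda,\chi}=\wp_\Lambda$ if $\chi=1$, and otherwise
$$
\wp_{\Lambda,\chi}(x)=\wp_{\ker\chi}(x)-\wp_{\ker\chi}(x+a),\qquad \chi(a)=-1 .
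$$
For $J\subset\{1,\dots,N\}$ let $E_J$ be the quantity $E$ formed from the particles in $J$, and put $S_k=\sum_{|J|=k}E_J$.

**Theorem 2.** *Let $N\ge4$. The Lagrangian (2.1) has a non-trivial second component (2.4), with $I\in\mathcal P_N$, satisfying the gEL equations and the closure relation if and only if one of the following holds for some $\Lambda$ and some constant $A\ne0$:*

1. *$F=A\wp_\Lambda+B$, with $B$ constant;*
2. *$F=A\wp_{\Lambda,\chi}$, with $\chi\neq1$.*

*One may take $I=S_k$ with $2\le k<N$, where $k$ must be odd in the second case.*

*Proof of sufficiency.* From (2.2), $DE_J=E_J\sum_{j\notin J}\sum_{i\in J}g(x_{ij})v_j$. Since $F(z)=Az^{-2}+O(1)$ at the origin,
$$
DS_k=\sum_{|J|=k+1}E_J\sum_{j\in J}\partial_{x_j}\prod_{i\in J\setminus j}F(x_{ji})
=\frac1A\sum_{|J|=k+1}E_J\sum_{j\in J}\operatorname*{Res}_{z=x_j}\prod_{i\in J}F(z-x_i).
$$
If $\chi^{k+1}=1$, the last product is $\Lambda$-periodic in $z$. In rank 1 it has equal limits at the two ends of a period strip, and in rank 0 it is $B^{k+1}+O(z^{-2})$ at infinity. In every rank its residues therefore sum to zero. Finally $S_k$ is non-trivial, because the trivial integrals of degree $k<N$ are multiples of $H^k$. ∎

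The next section proves necessity.

## 3 Hamiltonian structure

### 3.1 The frame of a fast particle

Put $n=N-1$ and
$$
\tau=x_N,\qquad u_j=\frac{v_j}{F(\tau-x_j)}\quad(j\le n),\qquad W(\tau)=\sum_{j\le n}u_jF(\tau-x_j).
$$
We use the coordinates $(\tau,x_1,\dots,x_n,u,H)$, so that $v_N=H-W$. From now on $\{\,,\}$ is the $n$-particle bracket (2.3) in the variables $(x,u)$. We write $\mathsf H,\mathsf E,\mathsf D$ for the $n$-particle versions of $H,E,D$ in these variables, and $X=x_1+\dots+x_n$.

Equation (2.2) gives
$$
Du_j=u_j^2F'(\tau-x_j)+u_j\sum_{k\ne j}g(x_{jk})u_kF(\tau-x_k)=\{u_j,W\},
$$
and also $Dx_j=\{x_j,W\}$. Hence
$$
D=(H-W)\,\partial_\tau+\{\cdot,W\},\qquad E=(H-W)\,\mathsf E .
$$

Let $I\ne0$ be a homogeneous integral, of degree $m$ in the coordinate $H$. With $\epsilon=1/H$ write $\hat I=\epsilon^mI=\sum_{k=0}^m\epsilon^kI_k$. Then
$$
(1-\epsilon W)\,\partial_\tau\hat I+\epsilon\{\hat I,W\}=0. \tag{3.1}
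$$
The *leading coefficient* $\Psi=I_0$ is therefore independent of $\tau$. It is a non-zero homogeneous element of $\mathcal P_n$.

**Lemma 3.** *Let $N\ge3$. If the leading coefficient of every non-zero homogeneous integral has the form $c\,\mathsf E^l$, with $c\in\mathbb C$, then all integrals are trivial. The same holds within the class of translation invariant integrals.*

*Proof.* Put $\lambda=E/H^N=\epsilon^n(1-\epsilon W)\mathsf E$. If $I$ has degree $d$ and leading coefficient $c\,\mathsf E^l$, then $I/H^d-c\lambda^l=O(\epsilon^{nl+1})$. After multiplication by a power of $H$, this difference is again a homogeneous integral. Iterating, we get $I/H^d=\varphi(\lambda)$ as series in $\epsilon$, with $\varphi\in\mathbb C[[\lambda]]$.

As $n\ge2$, we can take generic positions and choose $u$ with $W=0$ and $\mathsf E\ne0$. Then $\varphi(\epsilon^n\mathsf E)$ is a polynomial in $\epsilon$, so $\varphi$ is a polynomial. Since $I$ has no pole on $H=0$, we have $N\deg\varphi\le d$. ∎

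### 3.2 Deriving the poles of $F$

In this subsection $n\ge3$ and $F$ has a pole. For a constant $\alpha$ and a meromorphic function $\rho$ put
$$
K_j=\alpha u_j^2+\sum_{k\ne j}P_{jk},\qquad P_{jk}=u_ju_k\,\rho(x_{jk}). \tag{3.2}
$$

**Lemma 4.** *A non-zero homogeneous $\Psi\in\mathcal P_n$ has the form $c\,\mathsf E^l$ in each of the following cases:*

- (i) *$\Psi$ commutes with all $u_j$;*
- (ii) *$\Psi$ commutes with all $K_j$, $\rho\not\equiv0$, and $F\rho$ has a zero or a pole;*
- (iii) *$\Psi$ commutes with all $K_j$, $\alpha=0$, and $\rho\not\equiv0$ is even.*

*Proof.* The meromorphic functions commuting with a given $\Phi\in\mathcal P_n$ form a field that is closed under brackets. If it contains a non-constant function of $x_{jk}$, it contains $x_{jk}$. This in turn means that $u_j$ and $u_k$ have equal exponents in each monomial of $\Phi$.

In case (i) the field contains every $g(x_{jk})$. Thus $\Psi=c(x)\mathsf E^l$, and $\{\Psi,u_j\}=0$ gives $\partial_{x_j}c=0$.

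For the other cases put $b=-(F\rho)'/(F\rho)$. For distinct $i,j,k$ one computes
$$
\theta:=\frac{\{P_{ji},P_{ki}\}}{P_{ji}P_{ki}}=g(x_{jk})+b(x_{ji})-b(x_{ki}).
$$
On functions of the differences of $x_i,x_j,x_k$, the operators $\{\cdot,P_{ji}\}/P_{ji}$ and $\{\cdot,P_{ki}\}/P_{ki}$ act as $-\partial_{x_k}$ and $-\partial_{x_j}$. Now $\partial_{x_j}\partial_{x_k}\theta=-g''(x_{jk})$ is non-constant, since $g$ has a pole. Also $\partial_{x_j}\theta=g'(x_{jk})+b'(x_{ji})$. Therefore:

$(*)$ If $\Phi$ commutes with $P_{ji}$ and $P_{ki}$, it commutes with $x_{jk}$ and with $b'(x_{ji})$.

Give $u_j$ a weight $w_j$, and let $\Phi^w$ denote the part of $\Phi$ of highest weight. The bracket respects weights, so $\{\Psi^w,K_j^w\}=0$.

In case (ii) take $w=(1,0,\dots,0)$. Then $K_j^w=P_{j1}$ for $j>1$. Since $b'$ has a pole, $(*)$ shows that $\Psi^w$ commutes with every $x_{j1}$.

In case (iii) take $w=(1,1,1,0,\dots,0)$. Here $P_{jk}=P_{kj}$, so $K_1^w,K_2^w,K_3^w$ span the same space as $P_{12},P_{13},P_{23}$. By $(*)$, $\Psi^w$ commutes with $x_{12}$ and $x_{13}$. For $j>3$ we have $K_j^w=P_{j1}+P_{j2}+P_{j3}$, whose brackets with $x_{12}$ and $x_{13}$ give $P_{j1}-P_{j2}$ and $P_{j1}-P_{j3}$. Hence $\Psi^w$ commutes with $P_{j1}$, and by $(*)$ with $x_{j2}$.

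In both cases $\Psi^w$ is a multiple of $(u_1\cdots u_n)^l$, where $nl=\deg\Psi$. The same is true for every permutation of $w$. So each monomial $u^\mu$ of $\Psi$ satisfies $w\cdot\mu\le l\sum_jw_j$ for all these permutations. Averaging over them forces equality, and so $\Psi=\Psi^w=c(x)\mathsf E^l$. Finally, $\{\Psi,K_j\}=0$ gives $(\partial_{x_j}+\partial_{x_k})c=0$ for all $j\neq k$. As $n\ge3$, $c$ is constant. ∎

**Proposition 5.** *Let $N\ge4$. Suppose that $F$ has a pole and that a non-trivial integral exists. Then the poles of $F$ are double, have zero residue and form a discrete subgroup $\Lambda$. Moreover $F(x+a)=\chi(a)F(x)$ for $a\in\Lambda$, with a character $\chi:\Lambda\to\{\pm1\}$.*

*Proof.* By Lemma 3 some integral has a leading coefficient $\Psi$ that is not of the form $c\,\mathsf E^l$. Let $a$ be a pole of $F$, of order $\kappa_a$, and write $F(z)=\sum_kA_k(z-a)^k$. We use the fact that the $\tau$-derivative of a meromorphic function has no residues.

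**First order.** Equation (3.1) gives $\partial_\tau I_1=-\{\Psi,W\}$. The residue at $\tau=x_j+a$ gives $A_{-1}\{\Psi,u_j\}=0$ for all $j$. By Lemma 4(i), $A_{-1}=0$.

This holds at every pole, so $F$ has an odd meromorphic primitive $G$. Put $\Sigma=\sum_ju_jG(\tau-x_j)$. Then $I_1=\Psi_1-\{\Psi,\Sigma\}$, with $\Psi_1$ independent of $\tau$.

**Second order.** We have $\partial_\tau I_2=W\partial_\tau I_1-\{I_1,W\}$, where $I_k=0$ for $k>m$. By the Jacobi identity,
$$
\partial_\tau I_2=-\tfrac12\{\Psi,\,W^2-\{\Sigma,W\}\}+\partial_\tau\Big(\tfrac12\{\{\Psi,\Sigma\},\Sigma\}-\{\Psi_1,\Sigma\}\Big).
$$
So $\Psi$ commutes with $\frac12\operatorname{Res}_{\tau=x_j+a}(W^2-\{\Sigma,W\})$. Writing $F_j=F(\tau-x_j)$ and so on,
$$
W^2-\{\Sigma,W\}=\sum_ju_j^2\,(2F_j^2-G_jF_j')+\sum_{j<k}u_ju_k\big(2F_jF_k-g(x_{jk})(G_jF_k-G_kF_j)\big).
$$
Integration by parts inside the residue shows that half of the residue is the function $K_j$ of (3.2), with
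$$
\alpha_a=\tfrac32\operatorname{Res}_aF^2,\qquad \rho_a=\phi_a'+g\phi_a=F\cdot(\phi_a/F)',
$$
where
$$
\phi_a(r)=\operatorname*{Res}_{z=a}F(z)G(z+r)=\sum_{k=2}^{\kappa_a}\frac{A_{-k}}{(k-1)!}\,F^{(k-2)}(a+r). \tag{3.3}
$$

**The order of the poles.** Evenness of $F$ gives $\alpha_{-a}=-\alpha_a$ and $\phi_{-a}(r)=\phi_a(-r)$. Adding the functions $K_j$ for $a$ and $-a$ gives (3.2) with $\alpha=0$ and the odd function $\rho=\rho_a(r)-\rho_a(-r)$. A non-zero odd meromorphic function has a zero or a pole at the origin. So Lemma 4(ii) forces $\rho\equiv0$.

Thus $\rho_a$ is even, and $\phi_a(r)+\phi_a(-r)$ is a constant multiple of $F(r)$. By (3.3) this sum has a pole of order $2\kappa_a-2\ge2$ at $r=0$. Hence $0$ is a pole of $F$, and $\kappa_0=2\kappa_a-2$. Taking $a=0$ gives $\kappa_0=2$, and then $\kappa_a=2$ for every pole $a$.

**Periodicity.** Now $\phi_a=A_{-2}F(a+r)$, whose odd part is $A_{-2}A_1r+O(r^3)$. Only the odd part contributes to the even function $\rho_a$. Since $g=2/r+O(r)$, we get $\rho_a(0)=3A_{-2}A_1=\alpha_a$.

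If $\alpha_a\ne0$, then $F\rho_a$ has a pole, which Lemma 4(ii) excludes. So $\alpha_a=0$, and Lemma 4(iii) gives $\rho_a\equiv0$. This says that $F(r+a)=\chi(a)F(r)$ for a constant $\chi(a)\ne0$. The poles therefore form a group, and $\chi$ is a character. Evenness gives $\chi(a)=\chi(-a)$, so $\chi^2=1$. ∎

### 3.3 Excluding an entire part

It remains to treat
$$
F=A\wp_{\Lambda,\chi}+\Theta, \tag{3.4}
$$
where $\Lambda$ has rank at most 1 and $\Theta$ is a non-constant even entire function with $\Theta(x+a)=\chi(a)\Theta(x)$ for $a\in\Lambda$. We allow $A=0$ with $\Lambda=0$, which covers all entire $F$.

**Proposition 6.** *If $F$ has the form (3.4) and $N\ge3$, then all integrals are trivial.*

Let $M(R)$ be the maximum of $|\Theta|$ on $|\tau|=R$, attained at $\tau_R$. Let $\nu$ be the degree of $\Theta$ if $\Theta$ is a polynomial, and its central index at radius $R$ otherwise. In the transcendental case we use the Wiman–Valiron theorem [11] (see also [12]). It states that, as $R\to\infty$ outside a set of finite logarithmic measure, $\nu\to\infty$, $\nu\le(\log M(R))^2$, and
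$$
\Theta(\tau_Re^s)\sim e^{\nu s}\Theta(\tau_R),\qquad M(R|e^s|)\sim|e^{\nu s}|M(R), \tag{3.5}
$$
uniformly for $|s|\le\nu^{-2/3}$.

Put $\gamma_R=\nu/\tau_R$ and $F_R=F(\tau_R)$. Fix a sequence of such radii along which $\gamma_R\to\gamma\in\mathbb C\cup\{\infty\}$. We pass to subsequences freely. Put $\delta=1$ if $\gamma$ is finite and $\delta=1/\gamma_R$ if $\gamma=\infty$.

**Lemma 7.**

(a) *$F(\tau_R+s/\gamma_R)/F_R\to f(s)$ locally uniformly. Here $f=e^s$ on $\mathbb C$ in the transcendental case. In the polynomial case $\gamma=0$ and $f=(1+s/\nu)^\nu$ on $|s|<2$. Also $F_R\to\infty$, faster than any power of $\gamma_R$ if $\gamma=\infty$.*

(b) *Let $m_0(\tau)$ and $m_1(\tau)$ be the suprema of $|F|$ and $|F'|$ on the disc of radius $|\delta|$ about $\tau$. There is a non-empty open set of points $\tau_0$ with the following property. On the broken line $\Gamma$ from $\tau_0$ through $\tau_R$ to $\tau_R+s/\gamma_R$, where $|s|\le\frac12$,*
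$$
m_0\le C|F_R|,\qquad \int_\Gamma m_0\,|d\tau|\le C\,|F_R/\gamma_R|,\qquad \int_\Gamma m_1\,|d\tau|\le C|F_R|,
$$
*with $C$ independent of $R$ and $s$.*

**Lemma 8.** *Let $\gamma$ be finite. For $N=2$ all integrals are trivial. For $N\ge3$ the same holds, provided that all $n$-particle integrals and all translation invariant $N$-particle integrals are trivial.*

These lemmas are proved in Appendices A and B.

*Proof of Proposition 6.* Let $I\neq0$ be a homogeneous integral with leading coefficient $\Psi$. We rescale by
$$
\tau=\tau_R+s/\gamma_R,\qquad x_j=\delta\xi_j,\qquad \epsilon=\eta\,\delta\gamma_R/F_R .
$$
If $\gamma=\infty$, write $\Psi(\delta\xi,u)=\delta^q(\Psi^\circ(\xi,u)+O(\delta))$. The coefficients of $\Psi^\circ\ne0$ are rational and homogeneous of degree $q$ in $\xi$. If $\gamma$ is finite, put $q=0$ and $\Psi^\circ=\Psi$.

**Passing to the limit.** Choose a generic $\tau_0$ as in Lemma 7 and a small generic polydisc $\mathcal B$ in $(\xi,u)$ with $|\xi_j|<1$. On $\mathcal B$ the functions $\delta g(\delta\xi_{jk})$ are uniformly bounded and $\mathsf H\ne0$.

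By (3.1), $\hat I$ is constant along the solutions of
$$
\frac{dx_j}{d\tau}=\frac{\epsilon\{x_j,W\}}{1-\epsilon W},\qquad \frac{du_j}{d\tau}=\frac{\epsilon\{u_j,W\}}{1-\epsilon W}. \tag{3.6}
$$
By Lemma 7(b), $\epsilon W=O(\eta)$ on $\Gamma$, and the total change of $(\xi,u)$ along $\Gamma$ is $O(\eta)$. For small $\eta$, a solution that ends in a smaller polydisc can therefore be followed back to $\tau_0$ inside $\mathcal B$.

At $\tau_0$ we have $\delta^{-q}\hat I=\Psi^\circ+o(1)$. When $\gamma=\infty$, this holds because each $I_k(\tau_0,\delta\xi,u)$ is bounded by a power of $1/|\delta|$, while $\epsilon$ decays faster than any power of $\delta$. So $\delta^{-q}\hat I$ is holomorphic and bounded on a fixed domain in $(s,\xi,u,\eta)$. By Montel's theorem it converges along a subsequence to
$$
J=\sum_{k=0}^m\eta^kJ_k,\qquad J_0=\Psi^\circ .
$$

When $\gamma$ is finite we argue by induction on $N$, starting from Lemma 8 at $N=2$. By Lemmas 3 and 8, we may then assume that all $n$-particle integrals are trivial and that $I$ is translation invariant. In every case we must show that $\Psi=c\,\mathsf E^l$.

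**The case $\gamma\ne0,\infty$.** Put $W_\gamma=\sum_ju_je^{-\gamma x_j}$. The limit of (3.1) is
$$
\partial_sJ_{k+1}=e^s\big(\gamma W_\gamma\,\partial_sJ_k-\{J_k,W_\gamma\}\big).
$$
By induction $J_k$ is a polynomial in $e^s$ of degree at most $k$. Its coefficient $T_k$ of $e^{ks}$ satisfies $(k+1)T_{k+1}=k\gamma W_\gamma T_k-\{T_k,W_\gamma\}$, and $T_{m+1}=0$.

The substitution $u_j\mapsto u_je^{\gamma x_j}$ preserves the bracket and takes $W_\gamma$ to $\mathsf H$. So $\tilde\Psi=\Psi(x,ue^{\gamma x})$ satisfies
$$
\prod_{k=0}^m(\mathsf D-k\gamma\mathsf H)\,\tilde\Psi=0. \tag{3.7}
$$
Decompose $\tilde\Psi$ into eigenvectors of $\mathsf D/\mathsf H$. Since $\mathsf DX=\mathsf H$, we get $\mathsf H^m\tilde\Psi=\sum_ke^{k\gamma X}\Phi_k$, where the $\Phi_k$ are $n$-particle integrals and hence trivial. Thus $\Psi$ is a function of $W_\gamma,\mathsf E,X$. The same argument for $I^*$ shows that $\Psi$ is a function of $W_{-\gamma},\mathsf E,X$.

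The four functions $W_\gamma,W_{-\gamma},\mathsf E,X$ are independent. Indeed, their Jacobian with respect to $u_1,x_1,u_2,x_2$ is generically non-zero on $u_2=0$. So $\Psi$ is a function of $\mathsf E$ and $X$ only. Being homogeneous and translation invariant, it equals $c\,\mathsf E^l$.

**The case $\gamma=\infty$.** Let $F$ have the order of $x^{-\kappa}$ at the origin, so that $\delta g(\delta\xi)\to\kappa/\xi$. Let $\mathsf D_0$ be $\mathsf D$ with $g(x)$ replaced by $\kappa/\xi$. The preceding computation gives (3.7) for $\Psi^\circ$, with $\mathsf D_0$ in place of $\mathsf D$ and $1$ in place of $\gamma$.

Write $\Psi^\circ=\sum_\mu c_\mu(\xi)u^\mu$. The exponentials $e^{\mu\cdot\xi}$ are linearly independent over the rational functions. So for each $\mu$,
$$
\prod_{k=0}^m(\mathsf D_0+\mu\cdot u-k\mathsf H)\,(c_\mu u^\mu)=0 .
$$
The operator $\mathsf D_0$ lowers the degree in $\xi$ by one. If $c_\mu\ne0$, the part of degree $q$ gives $\mu=(l,\dots,l)$ with $l\le m$. The part of degree $q-1$ then gives $\mathsf D_0(c_\mu u^\mu)=0$. Hence $\Psi^\circ$ is a constant multiple of $(\mathsf E^\circ)^l$, where $\mathsf E^\circ$ is the lowest-order part of $\mathsf E$.

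Choose $c$ so that $c\,\mathsf E^l$ and $\Psi$ have the same lowest-order part. If $\Psi-c\,\mathsf E^l$ were non-zero, it would be the leading coefficient of the integral $H^lI-cH^mE^l$. Its lowest-order part would again be a multiple of $(\mathsf E^\circ)^l$, although its degree in $\xi$ exceeds $q$. This is impossible, so $\Psi=c\,\mathsf E^l$.

**The case $\gamma=0$.** We first note that, for $\Phi\in\mathcal P_n$,
$$
\mathsf D^k\Phi=0\ \text{ for some }k\quad\Longrightarrow\quad\Phi\in\mathbb C[\mathsf H^{\pm1},\mathsf E,X]. \tag{3.8}
$$
This follows by induction on $k$. If $\mathsf D\Phi=Q(\mathsf H,\mathsf E,X)$, then $\Phi-\mathsf H^{-1}\int Q\,dX$, multiplied by a power of $\mathsf H$, is an integral and hence trivial.

The limit of (3.1) is now $\partial_sJ_{k+1}=-f\,\mathsf DJ_k$. Applying $(f^{-1}\partial_s)^{m+1}$ to $J_{m+1}=0$ gives $\mathsf D^{m+1}\Psi=0$. By (3.8) and translation invariance, $\Psi=Q(\mathsf H,\mathsf E)$. Let $Q_1$ be the derivative of $Q$ in its first argument. We must show that $Q_1=0$.

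Put $\Xi=\hat I-Q(\mathsf H,\epsilon E)$. This is a polynomial in $\epsilon$ with no constant term, of degree at most some $m'\geq1$. Along the solutions of (3.6),
$$
\frac{d\Xi}{d\tau}=-\frac{\epsilon\,Q_1(\mathsf H,\epsilon E)}{1-\epsilon W}\,\{\mathsf H,\,W-F(\tau)\mathsf H\}. \tag{3.9}
$$
The bracket is $O(m_1)$, and $\Xi=O(\epsilon)$ at $\tau_0$. Lemma 7(b) therefore gives $\Xi=O(\epsilon F_R)=O(\gamma_R)$. So along a subsequence $\Xi/\gamma_R$ converges to some $Y=\sum_{k=1}^{m'}\eta^kY_k$.

Put $B=\sum_ju_jx_j$. By Lemma 7(a), $W-F(\tau)\mathsf H=-\gamma_RF_R\,(f'(s)B+o(1))$. The limit of (3.9) is thus
$$
\partial_sY_1=-f'\,Q_1(\mathsf H,\mathsf E)\,\mathsf DB,\qquad \partial_sY_{k+1}=-f\,\mathsf DY_k .
$$
The second equation gives $\mathsf D^{m'}Y_1=0$. Since $f'\not\equiv0$, the first then gives $Q_1\,\mathsf D^{m'+1}B=0$.

Now $2B=\mathsf D\sum_jx_j^2$. If $Q_1\ne0$, then (3.8) makes $\sum_jx_j^2$ a function of $\mathsf H,\mathsf E,X$. For $n\ge2$ the functions $\mathsf H$ and $\mathsf E$ are independent at fixed $x$, so it would be a function of $X$ alone, which is false. Hence $Q_1=0$ and $\Psi=c\,\mathsf E^l$. ∎

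*Proof of necessity in Theorem 2.* Suppose that a non-trivial integral exists. By Proposition 6, $F$ is not entire. By Proposition 5, $F=A\wp_{\Lambda,\chi}+\Theta$, where $A\neq0$ and $\Theta$ is entire with multiplier $\chi$. The function $\Theta$ is constant, by Liouville's theorem in rank 2 and by Proposition 6 in lower rank. If $\chi\ne1$, this constant is zero. ∎

## 4 Concluding discussion

For the logarithmic kinetic term and $N\ge4$, one non-trivial polynomial second component already determines the interaction. The elliptic function is forced by the multiform conditions, whatever the degree of that component. The list of [4] must, however, be enlarged by the antiperiodic family of [8], for which $S_3$ provides a cubic second component. Every other meromorphic choice, such as $F=\wp^2$, $x^{-2}+x^2$ or $\cosh x$, has only the polynomial integrals $\mathbb C[H,E]$. In particular, it is not Liouville integrable by polynomial integrals.

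Some cases lie outside the theorem. For $N=3$, Proposition 6 still applies, but Lemma 4 does not, so that case is settled here only for $F$ of the form (3.4). We have not treated multivalued $F$, non-polynomial second components, or the quadratic kinetic term of the Calogero–Moser case. We also make no claim about the complete integrability of the second family.

## Appendix A. The derivation of the growth estimates

We prove Lemma 7. Let $Z$ be a disc about the origin if $\Lambda=0$, and a strip about the line through $\Lambda$ otherwise, containing all points within distance 2 of $\Lambda$. Then $\Theta$ is bounded on $Z$. The function $F-\Theta$ and its derivative are bounded within distance 1 of the complement of $Z$.

Since $\tau_R+s/\gamma_R=\tau_R(1+s/\nu)$, the limit in (a) holds for $\Theta$. This follows from (3.5), or directly for a polynomial. As $\Theta$ is large at these points, they lie outside $Z$, and so the limit also holds for $F$. The last claim in (a) follows from $|\gamma_R|\le\nu\le(\log M(R))^2$ and $|F_R|\sim M(R)$.

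For (b), the last segment of $\Gamma$ is covered by (a). Pass to a subsequence on which $\tau_R/R$ converges and, in the case of a strip, all $\tau_R$ lie on one side of it. Then there is an open set of $\tau_0$ for which the segments $[\tau_0,\tau_R]$ eventually avoid $Z$. On such a segment, $|\tau|\le R-\frac12|\tau-\tau_R|$ for large $R$.

We have $|\delta|=O(R/\nu)$. With $t=|\tau|+CR/\nu$, Cauchy's estimate gives
$$
m_0\le M(t)+C,\qquad m_1\le|\gamma_R|\,M(t)+C .
$$
The additive constants contribute $O(R)$ to the integrals. This is admissible because $R$ and $\nu$ are both $O(M(R))$. It remains to show that
$$
M(R+CR/\nu)=O(M(R)),\qquad \int_0^{R+CR/\nu}M(t)\,dt=O\big(RM(R)/\nu\big).
$$
For a polynomial this is clear. Otherwise (3.5) gives $M(t)\le2(t/R)^\nu M(R)$ for $Re^{-\nu^{-2/3}}\le t\le R+CR/\nu$. For smaller $t$, monotonicity gives $M(t)\le2e^{-\nu^{1/3}}M(R)$. Both estimates follow. ∎

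## Appendix B. The reduction to translation invariant integrals

We prove Lemma 8. For $N=2$ put $r=x_{12}$ and $w=v_1-v_2$, so that
$$
w^2=H^2-4EF(r),\qquad Dr=w,\qquad Dw=-2EF'(r).
$$
A translation invariant integral can be written $P+wQ$, with $P,Q$ polynomial in $H,E$ and meromorphic in $r$. Separating parities in $w$ shows that $P$ and $(H^2-4EF(r))Q^2$ are independent of $r$. The irreducible polynomial $H^2-4EF(r)$ varies with $r$, so $Q=0$. Thus translation invariant integrals are trivial for $N=2$, as they are by hypothesis for $N\geq3$.

The integrals of degree $d$ are Killing tensors of the affine connection whose geodesic flow is (2.2). They therefore form a finite-dimensional space [13]. If they are not all trivial, then $\partial$ has an eigenvector in the quotient by the trivial ones. Adding a trivial integral, or taking the odd part under reflection, we obtain a non-trivial homogeneous integral $I$ of one of two kinds:

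- ($\alpha$) $\partial I=kI$, with $k\ne0$;
- ($\beta$) $\partial I=T\neq0$ is trivial, and $I^*=-I$.

In case ($\alpha$), $II^*$ is translation invariant and hence trivial. It is therefore a constant times a product of factors $H$, $E$ and $E-\lambda_jH^N$, with $\lambda_j\ne0$.

**Case ($\alpha$), $N\ge3$.** In the variables $H,v_1,\dots,v_{N-1}$, each factor $E-\lambda_jH^N$ is irreducible, by Eisenstein's criterion at $v_1$. So $I$ is a trivial integral times a monomial $c(x)v^\mu$, which is itself an integral. Hence
$$
\partial_{x_j}\ln c=-\sum_{i\ne j}\mu_i\,g(x_{ij}).
$$
Equality of mixed derivatives gives $\mu_i=\mu_j$. The monomial is then a constant times a power of $E$, so $I$ is trivial, a contradiction.

**Case ($\alpha$), $N=2$.** On $H=1$ we have
$$
I=e^{k(x_1+x_2)/2}\,c(r)\prod_j\big(w-w_j(r)\big),\qquad w_j^2=1-4\lambda_jF(r),
$$
where $\lambda_j=0$ is now allowed. At $w=0$ we have $Dr=0$ and $Dw=g(r)/2$. So $DI=0$ gives $\sum_j1/w_j=k/g(r)$.

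The roots with $\lambda_j=0$ contribute a fixed integer to this sum. The others contribute $O(|F(r)|^{-1/2})$ as $F(r)\to\infty$. Evaluate at $r=\pm\tau_R$, where $g\sim\mp\gamma_R$ by Lemma 7(a), and subtract. We get $k/\gamma_R\to0$, although $\gamma$ is finite.

**Case ($\beta$), $N\ge3$.** After dividing by a power of $E$, we may assume that $I|_{v_i=0}\ne0$ for some $i$. For every $i$, the restriction $I|_{v_i=0}$ is an integral of the other $n$ particles, with parameter $x_i$. So it is a polynomial in their $H$ and $E$, whose coefficients are odd functions of $x_i$.

Its $x_i$-derivative is $T|_{v_i=0}=cH^d$, where $c$ is the coefficient of $H^d$ in $T$. Hence $I|_{v_i=0}=c\,x_iH^d$ for every $i$, and $c\ne0$. Setting $v_1=v_2=0$ gives $x_1=x_2$ identically, which is absurd.

**Case ($\beta$), $N=2$.** Here $I=\frac12(x_1+x_2)T+P(r,v)$. On the curve $H=1$, $E=\lambda$, that is $w^2=1-4\lambda F(r)$, we have $dP=-\frac12T\,dr/w$. So all periods of $dr/w$ vanish for generic $\lambda$.

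Suppose that $F$ has a critical point $r_0$, with $F(r)-F(r_0)$ vanishing to order $j\ge2$. Take $1/(4\lambda)$ close to $F(r_0)$, and consider a cycle around two adjacent branch points near $r_0$. After rescaling $r-r_0$, its period is a non-zero multiple of
$$
(e^{2\pi i/j}-1)\int_0^1\frac{dz}{\sqrt{1-z^j}}+o(1),
$$
which is not zero. It is therefore enough to find a zero of $F'$.

If $A=0$, then $F'(0)=0$. Otherwise suppose that $F'$ has no zero. Put $\Pi=x$ if $\Lambda=0$ and $\Pi=\sin(\pi x/\omega)$ if $\Lambda=\omega\mathbb Z$. Then $\Pi^3F'=e^\psi$ is an even entire function without zeros.

Since $\gamma$ is finite, $\nu=O(R)$. By (3.5) and the convexity of $\log M$ in $\log R$, we have $\log M(R)=O(R\log R)$ along the sequence. This is also clear for a polynomial. Hence $\operatorname{Re}\psi\le CR\log R$ on $|x|=R/2$. By the Borel–Carathéodory inequality $\psi$ has degree at most one, and by evenness it is constant.

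Then $\Theta'=e^\psi\Pi^{-3}-A\wp'_{\Lambda,\chi}$ is bounded and tends to zero far from $\Lambda$. So $\Theta'=0$, contrary to (3.4). ∎

## References

[1] S. Lobb and F. W. Nijhoff, Lagrangian multiforms and multidimensional consistency, *J. Phys. A* 42 (2009) 454013.

[2] S. Yoo-Kong, S. Lobb and F. W. Nijhoff, Discrete-time Calogero–Moser system and Lagrangian 1-form structure, *J. Phys. A* 44 (2011) 365203.

[3] Yu. B. Suris, Variational formulation of commuting Hamiltonian flows: multi-time Lagrangian 1-forms, *J. Geom. Mech.* 5 (2013) 365–379.

[4] T. Kongkoom, F. W. Nijhoff and S. Yoo-Kong, Lagrangian 1-form structure of Calogero-Moser type systems, arXiv:2410.15773.

[5] S. N. M. Ruijsenaars and H. Schneider, A new class of integrable systems and its relation to solitons, *Ann. Phys.* 170 (1986) 370–405.

[6] M. Bruschi and F. Calogero, The Lax representation for an integrable class of relativistic dynamical systems, *Commun. Math. Phys.* 109 (1987) 481–492.

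[7] H. W. Braden and V. M. Buchstaber, Integrable systems with pairwise interactions and functional equations, arXiv:hep-th/9411240.

[8] J. G. B. Byatt-Smith and H. W. Braden, Functional equations and Poincaré invariant mechanical systems, arXiv:math-ph/0110012; restated as Theorem 3 of On a functional equation of Ruijsenaars, arXiv:nlin/0201014.

[9] S. L. Ziglin, Branching of solutions and the nonexistence of first integrals in Hamiltonian mechanics I, II, *Funct. Anal. Appl.* 16 (1982) 181–189; 17 (1983) 6–17.

[10] V. V. Kozlov and D. V. Treshchev, Polynomial integrals of Hamiltonian systems with exponential interaction, *Math. USSR-Izv.* 34 (1990) 555–574.

[11] W. K. Hayman, The local growth of power series: a survey of the Wiman–Valiron method, *Canad. Math. Bull.* 17 (1974) 317–358.

[12] W. Bergweiler, P. J. Rippon and G. M. Stallard, Dynamics of meromorphic functions with direct or logarithmic singularities, arXiv:0704.2712.

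[13] A. R. Gover and T. Leistner, Invariant prolongation of the Killing tensor equation, arXiv:1802.05866.
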